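\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\hfill\IEEEQED}
\newcommand{\markov}{\leftrightarrow}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Pok}{P_{\rm ok}}
\allowdisplaybreaks[2]

\begin{document}

\title{The Strong Converse Exponent of Broadcast Channels with
Confidential Messages under a Randomness Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Watanabe and Oohama found the capacity region of the broadcast channel with common, private, and confidential messages when the encoder has a limited rate of randomness. This paper determines how fast the best code fails outside that region. When the two outputs are conditionally independent given the input, the exact strong converse exponent is given by a single-letter formula at every rate tuple, for both total variation and fidelity. An exponential strong converse follows for every channel. The independence cannot be dropped from the formula: we construct a channel with correlated outputs on which it fails. Hence the regularization in the wire-tap exponent of Cheng, Hirche, and Tomamichel is necessary even for classical channels. The converse method also gives the exact second-order rate of wire-tap channels that need neither prefixing nor time sharing.
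\end{abstract}

\section{Introduction}

In the wire-tap channel of Wyner \cite{wyner}, a sender, Alice, communicates with a receiver, Bob, and hides her message from a second receiver, Eve. Csisz\'ar and K\"orner \cite{ck78} added a message intended for both receivers, which gives the broadcast channel with confidential messages (BCC). Secrecy in these models is bought with randomness at the encoder. Watanabe and Oohama \cite{wo} treated this randomness as a resource of limited rate, and characterized its trade-off with the rates of a common, a private, and a confidential message.

Their converse says that, outside the capacity region, the errors and the leakage cannot all vanish. It does not say whether a code can gain rate by tolerating a fixed error, or how quickly its performance deteriorates. In this paper we answer both questions. We compare a code with an ideal system that is error free and perfectly secret. Outside the region the similarity of the two decays exponentially, and we find the exact exponent in single-letter form when the noises of Bob and Eve are independent. The converse holds at each block length with no correction term.

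Strong converses for the wire-tap channel were given by Hayashi, Tyagi, and Watanabe \cite{htw} in the degraded case, and by Graves and Wong \cite{gw} and Tyagi and Watanabe \cite{tw} in general. Without secrecy, Oohama \cite{oohama} gave a lower bound on the exponent for degraded message sets. Beigi and Tomamichel \cite{bt} proved an exponential strong converse for private communication over quantum channels. The closest result is that of Cheng, Hirche, and Tomamichel \cite{cht}. They determined the fidelity exponent of every quantum wire-tap channel, with one message and unlimited randomness, as a regularized (multi-letter) expression. Our formula needs no regularization, covers total variation too, and includes all three messages and the randomness constraint.

The direct part combines the change of channel of Dueck and K\"orner \cite{dk} with the superposition code of \cite{ce,wo}. The converse uses the change of measure of \cite{ge,tw}, which Takeuchi and Watanabe \cite{takeuchi} made exponentially tight for source coding with coded side information. Conditionally independent outputs are also used in \cite{tw}. What makes the exponent tight here is that the changed measure can keep this independence, and then the usual auxiliary random variables lose nothing in divergence. It is natural to ask whether the formula survives when the noises are correlated. We show that it does not.

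Finally, we apply the converse at the scale $\sqrt n$. Yang, Schaefer, and Poor \cite{ysp} bounded the second-order rate of the wire-tap channel from both sides, and found it for semi-deterministic channels. We find it under a uniqueness condition which holds for every degraded binary-input channel with positive secrecy capacity. Their lower bound turns out to be tight for small error and leakage. The idea of obtaining a dispersion converse by linearizing a single-letter function appears in Liu \cite{liu}. Second-order problems with secrecy are also studied by Cao \cite{cao}; we have not checked whether that work overlaps with our Theorem \ref{thm:second}.

Section \ref{sec:main} gives the formulation and the results. Section \ref{sec:single} develops the single-letterization. Section \ref{sec:proofs} proves the exponent formula and constructs the counterexample, and Section \ref{sec:conclusion} concludes. The corollaries and the second-order theorem are proved in the Appendix.

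\section{Problem Formulation and Main Results}
\label{sec:main}

\subsection{Problem Formulation}

Let $W(y,z|x)$ be a memoryless channel on finite alphabets, with marginals $W_Y$ and $W_Z$. Write $W^\times=W_YW_Z$ for the channel with the same marginals and independent noises. Logarithms are natural, and $[t]^+=\max\{t,0\}$.

A code of length $n$ consists of maps
\[
f:{\cal K}\times{\cal L}\times{\cal S}\times{\cal A}\to{\cal X}^n,\qquad
g:{\cal Y}^n\times{\cal B}\to{\cal K}\times{\cal L}\times{\cal S},\qquad
\phi:{\cal Z}^n\to{\cal K}.
\]
The common, private, and confidential messages $K,L,S$, Alice's randomness $A$, and Bob's randomness $\Omega\in{\cal B}$ are uniform and independent. Alice sends $X^n=f(M)$, where $M=(K,L,S,A)$. Bob is correct if $g(Y^n,\Omega)=(K,L,S)$, and Eve is correct if $\phi(Z^n)=K$. Let $\varepsilon_B$ and $\varepsilon_E$ be their error probabilities. The leakage $\delta$ is the total variation distance between $P_{SZ^n}$ and $P_S\times P_{Z^n}$.

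Let $\Pok(m,y^n,z^n)$ be the probability that $(M,Y^n,Z^n)=(m,y^n,z^n)$ and both receivers are correct, and let $\Pok(s,z^n)$ be its marginal. We evaluate a code by
\begin{equation}
T=\max_\nu\sum_{s,z^n}\min\Big\{\Pok(s,z^n),\frac{\nu(z^n)}{|{\cal S}|}\Big\},\qquad
F=\max_\nu\Big(\sum_{s,z^n}\sqrt{\Pok(s,z^n)\frac{\nu(z^n)}{|{\cal S}|}}\Big)^2,
\end{equation}
where $\nu$ is a distribution on ${\cal Z}^n$. In an ideal system no error occurs and $S$ is independent of $Z^n$. Thus $1-T$ is the total variation distance, and $F$ the squared fidelity, between the actual and the nearest ideal law of $S$, $Z^n$, and the error indicator. If $|{\cal S}|=1$, both $T$ and $F$ equal the probability of correct decoding.

\begin{definition}
A sequence of codes has rates $\bR=(R_d,R_0,R_1,R_s,R_b)$ if $\frac1n\log|{\cal K}|$, $\frac1n\log|{\cal L}|$, and $\frac1n\log|{\cal S}|$ tend to $R_0$, $R_1$, and $R_s$, and
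\[
\limsup_{n}\tfrac1n\log|{\cal A}|\le R_d,\qquad \limsup_{n}\tfrac1n\log|{\cal B}|\le R_b\in[0,\infty].
\]
The \emph{strong converse exponent} $G_T(\bR|W)$ is the infimum of $\liminf_n(-\frac1n\log T)$ over such sequences. The exponent $G_F(\bR|W)$ is defined likewise.
\end{definition}

Bob's randomness cannot reduce $\varepsilon_B$. It can increase $T$ and $F$, because a random guess is unknown to Eve. The deterministic decoder of \cite{wo} corresponds to $R_b=0$, and the decoder of \cite{cht} to $R_b=\infty$.

\subsection{Statements of General Results}

A \emph{test distribution} is any distribution $Q$ of finite random variables $(U,V,X,Y,Z)$ in which $U$ is a function of $V$. No Markov condition is imposed. Its cost is
\[
D_W(Q)=D(Q_{YZ|VX}\|W|Q_{VX}).
\]
For numbers $h_0,h_1\ge0$, put
\[
I_0=\min[I(U;Y)+h_0,\ I(U;Z)],\qquad I_1=I(V;Y|U)+h_1 .
\]
We call $Q$, $h_0$, $h_1$, and $r_0,r_1,r_s\ge0$ \emph{feasible} for $\bR$ if
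\begin{align}
r_0&\le I_0,\label{c1}\\
r_0+r_1+r_s&\le I_0+I_1,\label{c2}\\
r_s&\le I_1-I(V;Z|U),\label{c3}\\
r_1+R_d&\ge I(V,X;Z|U),\label{c4}\\
R_d&\ge I(X;Z|V),\label{c5}
\end{align}
and
\begin{equation}
r_0\le R_0,\qquad r_s\le R_s,\qquad r_1+r_s\le R_1+R_s,\qquad h_0+h_1\le R_b.\label{c6}
\end{equation}
Define
\begin{equation}
a=D_W(Q)+h_0+h_1+(R_0+R_1+R_s)-(r_0+r_1+r_s),\qquad b=R_s-r_s,\label{ab}
\end{equation}
and
\begin{equation}
E_T(\bR|W)=\min\max\{a,b\},\qquad E_F(\bR|W)=\min(a+b),
\end{equation}
where the minima are over all feasible choices. Here $r_0,r_1,r_s$ are the rates that are actually delivered, and $h_0,h_1$ are rates that Bob guesses.

The condition $D_W(Q)=0$ means that $U\markov V\markov X\markov(Y,Z)$ with channel $W$. Let ${\cal R}^*$ be the set of $(R_d,R_0,R_1,R_s)$ that satisfy (\ref{c1})--(\ref{c5}) for some such $Q$, with $h_0=h_1=0$ and $(r_0,r_1,r_s)=(R_0,R_1,R_s)$. The main theorem of \cite{wo} states that ${\cal R}^*$ is the capacity region when $\varepsilon_B$, $\varepsilon_E$, and $I(S;Z^n)$ must vanish. Our main result is as follows.

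\begin{theorem}
\label{thm:main}
If $W=W^\times$, then for every $\bR$,
\[
G_T(\bR|W)=E_T(\bR|W),\qquad G_F(\bR|W)=E_F(\bR|W).
\]
Moreover, every code of length $n$ satisfies $T\le e^{-nE_T}$ and $F\le e^{-nE_F}$, where the exponents are evaluated at the rates of that code. For an arbitrary $W$ and $*\in\{T,F\}$,
\[
\tfrac12E_*(\bR|W^\times)\le G_*(\bR|W)\le E_*(\bR|W).
\]
These exponents vanish if and only if $(R_d,R_0,R_1,R_s)\in{\cal R}^*$. In the minima one may take $V=(U,V')$ with $|{\cal U}|\le|{\cal X}||{\cal Y}||{\cal Z}|+5$ and $|{\cal V}'|\le|{\cal X}||{\cal Y}||{\cal Z}|+3$.
\end{theorem}
\begin{IEEEproof}
See Sections \ref{sec:direct} and \ref{sec:converse}.
\end{IEEEproof}

For $R_s=0$, this is the exact exponent of correct decoding with degraded message sets and independent noises. For separate constraints on errors and leakage, no assumption on $W$ is needed.

\begin{corollary}
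\label{cor:strong}
For every $W$ there is a constant $C$ with the following property. If a code of length $n$ has $\gamma=1-\varepsilon_B-\varepsilon_E-\delta>0$, then
\[
E:=\tfrac1n\log\tfrac1\gamma\ \ge\ E_T(\bR|W^\times)
\]
at its rates, with $R_b=0$, and its rate quadruple is within distance $C(\sqrt E+E)$ of ${\cal R}^*$. In particular, the capacity region remains ${\cal R}^*$ if we only require $\limsup_n(\varepsilon_B+\varepsilon_E+\delta)<1$.
\end{corollary}
\begin{IEEEproof}
See Appendix \ref{app:cor}.
\end{IEEEproof}

The threshold $1$ is the best possible already for the wire-tap channel \cite{gw}. For that channel the formula takes the following form.

\begin{corollary}
\label{cor:wiretap}
Let $R_0=R_1=0$, $R_d\ge\log|{\cal Z}|$, and $R_b=\infty$. Then
\begin{equation}
E_F(\bR|W)=\max_{0\le\lambda\le1}\Big\{\lambda R_s-\max_Q\big[\lambda I(V;Y)-\lambda I(V;Z)-D_W(Q)\big]\Big\}.\label{wiretap}
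\end{equation}
\end{corollary}
\begin{IEEEproof}
See Appendix \ref{app:cor}.
\end{IEEEproof}

The exponent of \cite{cht}, specialized to a classical channel, is (\ref{wiretap}) with the inner maximum regularized over the powers of $W$. Theorem \ref{thm:main} removes the regularization when $W=W^\times$. In general it cannot be removed.

\begin{theorem}
\label{thm:counter}
For every large integer $q$ there is a channel $W$ such that, for $R_0=R_1=0$, $R_s=\frac32\log q$, and all $R_d$ and $R_b$,
\begin{align*}
G_F(\bR|W)&\le\log q+O(1),& E_F(\bR|W)&\ge\tfrac32\log q-O(\log\log q),\\
G_T(\bR|W)&\le\tfrac12\log q+O(1),& E_T(\bR|W)&\ge\tfrac34\log q-O(\log\log q).
\end{align*}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:counter}.
\end{IEEEproof}

We turn to second-order rates, with $|{\cal K}|=|{\cal L}|=1$. Let $S^*(n,\varepsilon,\delta,N)$ be the largest $|{\cal S}|$ of a code with error at most $\varepsilon$, leakage at most $\delta$, and $|{\cal A}|\le N$. It depends only on $W_Y$ and $W_Z$. For $\mu\ge0$ let
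\[
J_\mu(Q)=I(V;Y|U)-I(V;Z|U)-\mu I(V,X;Z|U),
\]
and let $J_\mu^*$ be its maximum subject to $D_W(Q)=0$. The line $R_s-\mu R_d=J^*_\mu$ supports the section $R_0=R_1=0$ of ${\cal R}^*$. We use the following condition.
\begin{quote}
$({\rm U}_\mu)$ There is a distribution $p^*$ such that every maximizer has $Q_{X|U}=p^*$ almost surely and $H(X|V)=0$.
\end{quote}
Let $I_Y(p)$ and $I_Z(p)$ be the mutual informations of the two channels under input $p$. When $D_W(Q)=0$,
\[
J_\mu(Q)=\E\big[(I_Y-(1+\mu)I_Z)(Q_{X|U})\big]-\E\big[(I_Y-I_Z)(Q_{X|V})\big].
\]
So $({\rm U}_\mu)$ holds if $I_Y(p)>I_Z(p)$ for all nondegenerate $p$ and $I_Y-(1+\mu)I_Z$ has a unique maximizer. In particular, $({\rm U}_0)$ holds if $I_Y-I_Z$ is strictly concave. This includes every degraded binary-input channel with positive secrecy capacity, for which $I_Y-I_Z$ is concave, analytic, and not affine.

Let $\imath_Y(x,y)=\log\frac{W_Y(y|x)}{(p^*W_Y)(y)}$ if $p^*(x)W_Y(y|x)>0$, and $\imath_Y(x,y)=0$ otherwise. Put
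\[
\bar\imath_Y(x,y)=\imath_Y(x,y)-\sum_{y'}W_Y(y'|x)\imath_Y(x,y'),\qquad
\sigma_Y^2=\sum_{x,y}p^*(x)W_Y(y|x)\bar\imath_Y(x,y)^2 .
\]
Define $\imath_Z,\bar\imath_Z,\sigma_Z$ likewise, and let $\sigma_Z'=(1+\mu)\sigma_Z$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Let $\Gamma(\Lambda)\subset[0,1]^2$ consist of the points with a coordinate equal to $1$ and the points $(\Phi(\alpha),\Phi(\beta))$ with $\sigma_Y\alpha+\sigma_Z'\beta\ge\Lambda$. Finally, set
\[
\Lambda_\mu(\varepsilon,\delta)=\sup\{\Lambda:(\varepsilon,\delta)\in\operatorname{conv}\Gamma(\Lambda)\}.
\]

\begin{theorem}
\label{thm:second}
Assume $({\rm U}_\mu)$, $\sigma_Y\sigma_Z>0$, $\varepsilon,\delta>0$, and $\varepsilon+\delta<1$. Let $R_d^*=I_Z(p^*)$ and $R_s^*=I_Y(p^*)-I_Z(p^*)$.
\begin{enumerate}
\item If $\mu=0$ and $R_d^*<R_d\le\infty$, then
\[
\log S^*(n,\varepsilon,\delta,e^{nR_d})=nR_s^*+\sqrt n\,\Lambda_0(\varepsilon,\delta)+o(\sqrt n).
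\]
\item If $D(W_Z(\cdot|x)\|p^*W_Z)$ is not constant on the support of $p^*$, then for every real $\rho$,
\[
\log S^*(n,\varepsilon,\delta,e^{nR_d^*+\rho\sqrt n})=nR_s^*+\sqrt n\,[\mu\rho+\Lambda_\mu(\varepsilon,\delta)]+o(\sqrt n).
\]
\item Let $u=\sigma_Y/\varphi(\Phi^{-1}(\varepsilon))$ and $v=\sigma'_Z/\varphi(\Phi^{-1}(\delta))$. If $\varepsilon,\delta<\frac12$ and $u\varepsilon+v\delta<\min\{u,v\}$, which is true for all sufficiently small $\varepsilon$ and $\delta$, then
\[
\Lambda_\mu(\varepsilon,\delta)=\sigma_Y\Phi^{-1}(\varepsilon)+\sigma_Z'\Phi^{-1}(\delta).
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendices \ref{app:second-converse} and \ref{app:second-direct}.
\end{IEEEproof}

\subsection{Numerical Example}

Let $W_Y$ and $W_Z$ be binary symmetric with crossover probabilities $0.1$ and $0.2$, as in \cite{wo}. For $\mu=0$ the input $p^*$ is uniform, and
\[
R_s^*\approx0.1753,\qquad \sigma_Y=0.3\log9\approx0.659,\qquad\sigma_Z=0.4\log4\approx0.555 .
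\]
Take $\varepsilon=\delta=10^{-3}$. The bounds of \cite{ysp}, with the physically degraded coupling, place the coefficient of $\sqrt n$ between $-3.75$ and $-1.66$. Theorem \ref{thm:second} shows that the lower value is the true one, for every $R_d>R_d^*$.

\section{Single-Letterization under a Changed Measure}
\label{sec:single}

This section contains the two tools of the converse proofs. The first turns an arbitrary law of the messages and the outputs into a test distribution.

\begin{lemma}
\label{lem:single}
Fix a code of length $n$ and a distribution $\bar Q$ of $(M,Y^n,Z^n)$ under which $\phi(Z^n)=K$. Let $\Delta_Y=D(\bar Q_{Y^n|M}\|W_Y^n(\cdot|f(M))|\bar Q_M)$, and define $\Delta_Z$ likewise. With entropies taken under $\bar Q$, put
\begin{gather*}
nr_0=H(K),\qquad nr_s=H(S|Z^n),\qquad nr_1=H(L,S|K)-H(S|Z^n),\\
nh_0=H(K|Y^n),\qquad nh_1=H(L,S|K,Y^n).
\end{gather*}
These numbers are nonnegative. There is a test distribution $Q$ that satisfies (\ref{c1})--(\ref{c5}) with $nR_d=\log|{\cal A}|$, and
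\[
nD_{W^\times}(Q)\le\Delta_Y+\Delta_Z .
\]
Its marginals $Q_{XY}$ and $Q_{XZ}$ are the averages over $t$ of the laws of $(X_t,Y_t)$ and $(X_t,Z_t)$.
\end{lemma}
\begin{IEEEproof}
Since $K$ is a function of $Z^n$, we have
\begin{equation}
nr_s=H(S|K,Z^n)\le H(L,S|K,Z^n),\label{rs}
\end{equation}
and in particular $r_1\ge0$. The statement involves only the laws of $(M,Y^n)$ and $(M,Z^n)$. We may therefore assume that $Y^n$ and $Z^n$ are independent given $M$.

Let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of the other variables. Put
\[
U=(\tau,K,Y^{\tau-1},Z_{\tau+1}^n),\qquad V=(U,L,S),\qquad (X,Y,Z)=(X_\tau,Y_\tau,Z_\tau).
\]
The conditional independence gives
\begin{align}
H(Y^n|M)&=\sum_tH(Y_t|M,Y^{t-1},Z_{t+1}^n)\le nH(Y|V,X),\label{keyY}\\
H(Z^n|M)&=\sum_tH(Z_t|M,Y^{t-1},Z_{t+1}^n)\le nH(Z|V,X).\label{keyZ}
\end{align}
As $\Delta_Y=-H(Y^n|M)-n\E\log W_Y(Y|X)$, we obtain $\Delta_Y\ge nD(Q_{Y|VX}\|W_Y|Q_{VX})$, and similarly for $Z$. We take $Q=Q_{UVX}Q_{Y|VX}Q_{Z|VX}$. It has the required cost, and none of the terms in (\ref{c1})--(\ref{c5}) depends on how $Y$ and $Z$ are coupled.

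By the chain rule,
\begin{equation}
I(K;Y^n)\le nI(U;Y),\qquad I(K,L,S;Y^n)\le nI(V;Y).\label{chain}
\end{equation}
For any random variable $C$, Csisz\'ar's sum identity \cite{ckbook} states that
\[
\Sigma(C):=\sum_tI(Z_{t+1}^n;Y_t|C,Y^{t-1})=\sum_tI(Y^{t-1};Z_t|C,Z_{t+1}^n).
\]
The chain rule then gives
\begin{align}
I(L,S;Y^n|K)&=nI(V;Y|U)+\Sigma(K)-\Sigma(K,L,S),\label{sumY}\\
I(L,S;Z^n|K)&=nI(V;Z|U)+\Sigma(K)-\Sigma(K,L,S),\label{sumZ}\\
I(K;Z^n)+\Sigma(K)&\le nI(U;Z).\label{sumK}
\end{align}

Now $nr_0=I(K;Y^n)+nh_0=I(K;Z^n)$, so (\ref{chain}) and (\ref{sumK}) give (\ref{c1}). Next,
\[
n(r_0+r_1+r_s)=I(K,L,S;Y^n)+n(h_0+h_1)=I(K;Z^n)+I(L,S;Y^n|K)+nh_1 .
\]
Hence (\ref{chain}), (\ref{sumY}), and (\ref{sumK}) give (\ref{c2}). The right side of (\ref{rs}) equals $I(L,S;Y^n|K)-I(L,S;Z^n|K)+nh_1$, so (\ref{sumY}) and (\ref{sumZ}) give (\ref{c3}). Finally, by (\ref{keyZ}),
\begin{align*}
nr_1+\log|{\cal A}|&\ge H(L,S,A|K)-H(L,S,A|K,Z^n)\\
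&=H(Z^n|K)-H(Z^n|M)\ge n[H(Z|U)-H(Z|V,X)],\\
\log|{\cal A}|&\ge H(Z^n|K,L,S)-H(Z^n|M)\ge n[H(Z|V)-H(Z|V,X)].
\end{align*}
These are (\ref{c4}) and (\ref{c5}).
\end{IEEEproof}

The second tool compares $Q$ with $Q^\circ=Q_{UVX}W^\times$. We write $\E^\circ$ for expectation under $Q^\circ$.

\begin{lemma}
\label{lem:perturb}
Let $D_{W^\times}(Q)=d^2<\infty$, let $w$ be the smallest positive entry of $W_Y$, and let $\xi_Y=Q(Y|V,X)/W_Y(Y|X)-1$. Then $\E^\circ\xi_Y^2\le2d^2/w$. For every function $C$ of $(V,X)$,
\[
H_Q(Y|C)-H_{Q^\circ}(Y|C)=-\E^\circ[\xi_Y\log Q^\circ(Y|C)]-\theta,\qquad 0\le\theta\le d^2 .
\]
In particular, this difference is at most $d\sqrt{2|{\cal Y}|/w}+d^2$ in absolute value. The same holds for $Z$.
\end{lemma}
\begin{IEEEproof}
The first bound follows from Pinsker's inequality for each $(v,x)$. The identity holds with $\theta=D(Q_{Y|C}\|Q^\circ_{Y|C}|Q_C)$, which is at most $d^2$ by data processing. The last claim follows from the Cauchy--Schwarz inequality, since $t\log^2t\le1$ on $[0,1]$.
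\end{IEEEproof}

\section{Proofs of Main Results}
\label{sec:proofs}

\subsection{Proof of Direct Part of Theorem \ref{thm:main}}
\label{sec:direct}

Here $W$ is arbitrary. We design a reliable and secret code for the test channel $Q_{YZ|VX}$, and then compute the price of using it on $W$. Secrecy comes from the following known result.

\begin{proposition}
\label{prop:wo}
(\cite[Section IV-A]{wo}) Let $U\markov V\markov\tilde X\markov Z$. Draw cloud centers from $P_U^n$. For each center draw satellites, indexed by pairs $(j,s)$, from $P^n_{V|U}$. For each satellite draw channel inputs, indexed by $j'$, from $P^n_{\tilde X|V}$. Suppose that the rate of $j$ exceeds $I(V;Z|U)$ and the rate of $j'$ exceeds $I(\tilde X;Z|V)$. Then, for uniform indices, the codebook average of $I(S;Z^n)$ tends to zero.
\end{proposition}

Fix a feasible choice with $D_W(Q)<\infty$. Put
\[
r_c=\max\{r_0,\ r_0+r_1+r_s-I_1\},\qquad r_2=r_0+r_1-r_c,\qquad r_t=\max\{r_2,\ I(V;Z|U)\}.
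\]
Conditions (\ref{c1})--(\ref{c3}) give $r_c\le I_0$, $r_2\ge0$, and $r_t+r_s\le I_1$. We also have
\begin{equation}
(r_t-r_2)+I(X;Z|V)\le R_d.\label{budget}
\end{equation}
Indeed, if $r_t=r_2$ this is (\ref{c5}). If $r_t>r_2$, then $r_c=r_0$, since otherwise $r_2=I_1-r_s\ge I(V;Z|U)$. In that case $r_2=r_1$, and (\ref{budget}) is (\ref{c4}).

Let $\eta>0$ be small. Take index sets ${\cal K}',{\cal L}_1,{\cal L}_2,{\cal S}'$ of sizes $\lceil e^{n(r-3\eta)}\rceil$ for $r=r_0,\ r_c-r_0,\ r_2,\ r_s$, respectively. If $r_s>0$, let ${\cal A}_1$ be the smallest set with $|{\cal L}_2||{\cal A}_1|\ge e^{n(r_t+\eta)}$. If $r_s=0$, let it be a singleton. Let $|{\cal A}_2|=\lceil e^{n(I(X;Z|V)+\eta)}\rceil$. By (\ref{budget}), the set ${\cal A}={\cal A}_1\times{\cal A}_2$ has rate at most $R_d+5\eta$.

Draw the codebook of Proposition \ref{prop:wo} from $Q_{UVX}$, with $\tilde X=(V,X)$. The cloud index is $(k',\ell_1)$, the satellite index is $((\ell_2,a_1),s')$, and the last index is $a_2$. The cloud index is trivial or has rate below $I_0$. The satellite index is trivial or has rate below $I_1$. Split the cloud indices evenly into $\lceil e^{nh_0}\rceil$ classes and the satellite indices evenly into $\lceil e^{nh_1}\rceil$ classes. Let ${\cal B}$ be the set of pairs of class labels. Eve decodes the cloud. Bob decodes the cloud and then the satellite, searching only in the classes named by $\Omega$.

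Let $\tilde P$ be the experiment in which the indices are uniform, the channel is $Q^n_{YZ|VX}$, and $\Omega$ is the true pair of labels. Let ${\cal G}$ be the event that both receivers decode correctly and
\[
\sum_t\log\frac{Q(Y_t,Z_t|V_t,X_t)}{W(Y_t,Z_t|X_t)}\le n(D_W(Q)+\eta),\qquad
\tilde P(S',Z^n)\le\frac{2\tilde P(Z^n)}{|{\cal S}'|}.
\]
Averaged over the codebook, $\tilde P({\cal G})\to1$, for the following reasons.
\begin{itemize}
\item Each decoding step has a single candidate, or a set of candidates whose rate is below the relevant one of $I(U;Z)$, $I(U;Y)$, and $I(V;Y|U)$. The usual random coding bound applies.
\item The first inequality follows from the law of large numbers.
\item The second inequality fails with probability at most twice the total variation distance of $\tilde P_{S'Z^n}$ from the product of its marginals. This distance is zero if $r_s=0$. Otherwise it vanishes by Proposition \ref{prop:wo} and Pinsker's inequality.
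\end{itemize}
Fix a codebook with $\tilde P({\cal G})\ge\frac12$.

Now take message sets of rates $R_0,R_1,R_s$. By (\ref{c6}), for large $n$,
\[
|{\cal K}'|\le|{\cal K}|,\qquad |{\cal S}'|\le|{\cal S}|,\qquad |{\cal L}_1||{\cal L}_2|\le|{\cal L}|\,\lfloor|{\cal S}|/|{\cal S}'|\rfloor .
\]
So there is an injection $(k',\ell_1,\ell_2,s')\mapsto(k,\ell,s)$ under which $k$ is a function of $k'$ and $s'$ is a function of $s$. We use the above code for the messages in its image, and a fixed word for the others.

Let $\pi(s,z^n)=\tilde P(S=s,Z^n=z^n,{\cal G})$ and $\nu=\tilde P_{Z^n}$. On ${\cal G}$, the likelihood ratio of $\tilde P$ to the actual experiment is at most
\[
\frac{|{\cal K}||{\cal L}||{\cal S}||{\cal B}|}{|{\cal K}'||{\cal L}_1||{\cal L}_2||{\cal S}'|}\,e^{n(D_W(Q)+\eta)} .
\]
Therefore, for large $n$,
\[
\pi(s,z^n)\le e^{n(a+14\eta)}\Pok(s,z^n),\qquad \pi(s,z^n)\le e^{n(b+4\eta)}\frac{\nu(z^n)}{|{\cal S}|}.
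\]
Since $\pi$ has mass at least $\frac12$, we conclude that
\[
T\ge\tfrac12e^{-n(\max\{a,b\}+14\eta)},\qquad F\ge\tfrac14e^{-n(a+b+18\eta)}.
\]
Letting $\eta\to0$ slowly with $n$ proves $G_*\le E_*$. \qed

\subsection{Proof of Converse Part of Theorem \ref{thm:main}}
\label{sec:converse}

We first settle the claims about the minima. All terms in (\ref{c1})--(\ref{ab}) are determined by $Q_{XYZ}$ and the six entropies
\[
H(Y|U),\quad H(Z|U),\quad H(Y|V),\quad H(Z|V),\quad H(Z|V,X),\quad H(Y,Z|V,X).
\]
The support lemma \cite{ckbook}, applied to $U$ and then to $V$ for each value of $U$, gives the cardinality bounds. By compactness the minima are attained and are lower semicontinuous in $\bR$. They are nonincreasing in $R_d$ and $R_b$. By (\ref{c6}), $a=b=0$ holds exactly when $D_W(Q)=h_0=h_1=0$ and $(r_0,r_1,r_s)=(R_0,R_1,R_s)$. So the exponents vanish exactly on ${\cal R}^*$. It remains to bound $T$ and $F$ for a single code.

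Let $\nu$ attain the maximum in the definition of $T$ or $F$, and let $\pi(s,z^n)$ be the corresponding summand. Its total mass $|\pi|$ is $T$ or $\sqrt F$, and we may assume it is positive. Define
\[
\bar Q(m,y^n,z^n)=\frac{\pi(s,z^n)}{|\pi|}\cdot\frac{\Pok(m,y^n,z^n)}{\Pok(s,z^n)},\qquad
D_1=D(\bar Q\|\Pok),\qquad D_2=D(\bar Q_{SZ^n}\|P_S\times\nu).
\]
In the case of $T$, both likelihood ratios are at most $1/T$, so $\max\{D_1,D_2\}\le-\log T$. In the case of $F$, their product is $1/F$, so $D_1+D_2=-\log F$.

Under $\bar Q$ we have $\phi(Z^n)=K$, so Lemma \ref{lem:single} applies. Let $\kappa(k,\ell,s|y^n)$ be the law of Bob's decision given $y^n$. It is supported on at most $|{\cal B}|$ points. Hence $n(h_0+h_1)=H(K,L,S|Y^n)\le\log|{\cal B}|$. The other conditions in (\ref{c6}) are immediate. Thus the choice given by the lemma is feasible for the rates of the code. We have
\[
D_1=D(\bar Q_M\|P_M)+D(\bar Q_{Y^nZ^n|M}\|W^n|\bar Q_M)-\E_{\bar Q}\log\kappa(K,L,S|Y^n).
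\]
The first term is at least $\log|{\cal K}||{\cal L}||{\cal S}|-H(K,L,S)$. The third is at least $H(K,L,S|Y^n)$. The second is at least $\Delta_Y+\Delta_Z$ if $W=W^\times$, and at least $\max\{\Delta_Y,\Delta_Z\}$ in general. With $a$ computed for $W^\times$, it follows that $na\le D_1$ if $W=W^\times$, and $na\le2D_1$ in general. Finally,
\[
D_2\ge\log|{\cal S}|-H(S|Z^n)=nb .
\]
This proves $T\le e^{-nE_T}$ and $F\le e^{-nE_F}$ if $W=W^\times$. For general $W$ it proves the same bounds with half the exponents of $W^\times$. \qed

\subsection{Proof of Theorem \ref{thm:counter}}
\label{sec:counter}

We build a channel on which it pays to make the noise repeat itself in two uses. Bob then sees new data in the second use, while Eve sees the same data again. Write $d=\log q$ and $[k]=\{1,\dots,k\}$.

\subsubsection{The channel}
For each $(w,j)\in[q^3]\times[q]$, draw $c(w,j)=(c_1,c_2,c_3,c_4)$ independently and uniformly from $[q]^4$. The input alphabet is $[q^3]\times\{1,2\}$. On input $(w,i)$, the channel draws $N$ uniformly from $[q]$, looks up $c(w,N)$, and outputs
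\[
Z=(c_1,c_3),\qquad Y=\begin{cases}(c_1,c_2)&\text{if }i=1,\\ (c_3,c_4)&\text{if }i=2.\end{cases}
\]
Thus $Y$ takes at most $q^2$ values, and at most $2q$ values given $Z$.

We fix a table $c$ with two properties. Let ${\cal I}\subset[q^3]$ and ${\cal J}\subset[q]^2$ be nonempty, and take one of the three coordinate pairs above. The number of $(w,j)\in{\cal I}\times[q]$ for which this pair lies in ${\cal J}$ is binomial with mean $|{\cal I}||{\cal J}|/q$. By the Chernoff bound, it exceeds $2|{\cal I}||{\cal J}|/q+5(|{\cal I}|+|{\cal J}|)d$ with probability at most $q^{-5(|{\cal I}|+|{\cal J}|)}$. At most $q^{3k+2l}$ pairs of sets have sizes $(k,l)$. So, with probability $1-o(1)$, for every set ${\cal I}$ of inputs and every set ${\cal J}$ of outputs of either receiver,
\begin{equation}
\#\{(x,j):x\in{\cal I},\text{ the output lies in }{\cal J}\}\le4|{\cal I}||{\cal J}|/q+10(|{\cal I}|+|{\cal J}|)d.\label{sparse}
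\end{equation}
Next, let $(V,N)$ be uniform on $[q^3]\times[q]$. The collision probability of $c(V,N)$ has expectation at most $2q^{-4}$. The average collision probability of $(c_1,c_3)$ given $V$ has expectation at most $2/q$. By Markov's inequality, with probability at least $\frac13$,
\begin{equation}
H(c(V,N))\ge4d-\log6,\qquad H(c_1,c_3|V)\ge d-\log6.\label{collision}
\end{equation}
For large $q$, some table satisfies both (\ref{sparse}) and (\ref{collision}).

\subsubsection{Two letters}
Consider $W^2$ and the following test distribution. The variable $U$ is constant, $V$ is uniform on $[q^3]$, the input is $((V,1),(V,2))$, and the two noises are equal and uniform. The cost is at most $d$. Bob sees all of $c(V,N)$, and Eve sees only $(c_1,c_3)$. By (\ref{collision}),
\[
3d-\log6\le I(V;Y^2)\le3d,\qquad I(V;Z^2)\le d+\log6 .
\]
Take $r_0=h_0=h_1=0$, $r_1=I(V;Z^2)$, and $r_s=I(V;Y^2)-I(V;Z^2)$. This is feasible at confidential rate $3d$ per two letters, for all $R_d$ and $R_b$. It has $a,b\le d+2\log6$. The direct part of Theorem \ref{thm:main}, applied to $W^2$, gives the stated bounds on $G_T$ and $G_F$.

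\subsubsection{One letter}
We show that every test distribution satisfies
\begin{equation}
I(V;Y)-I(V;Z)-D_W(Q)\le O(\log d).\label{oneletter}
\end{equation}
Conditioning on $U$ and using (\ref{c3}), we then get $a+b\ge D_W(Q)+h_1+R_s-r_s\ge R_s-O(\log d)$ for every feasible choice. This gives the bounds on $E_F$ and $E_T$.

Assume $D_W(Q)<\infty$. Adjoin $N$ to $Q$, uniform over the values that are consistent with $(X,Y,Z)$. Then $D_W(Q)=d-H(N|V,X)$. Write $h(\cdot|\cdot)=-\log Q(\cdot|\cdot)$ for the random self-information. The left side of (\ref{oneletter}) is the mean of
\[
\zeta=h(Y)-h(Y|V)-h(Z)+h(Z|V)+h(N|V,X)-d .
\]
Write $\xi\lesssim\xi'$ if $\E[\xi-\xi']^+=O(\log d)$, with an absolute constant. This is true whenever $\E e^{\xi-\xi'}\le1$. So $h(B|C,C')\lesssim h(B|C)$ always, and $h(B|C)\lesssim\log m(C)$ if $B$ takes at most $m(C)$ values given $C$.

We claim that
\begin{align}
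h(X,N)&\lesssim\max\{h(X)+h(Z)-d,\ h(X),\ h(Z)\},\label{triZ}\\
h(X,N|V)&\lesssim\max\{h(X|V)+h(Y|V)-d,\ h(X|V),\ h(Y|V)\}.\label{triY}
\end{align}
Let $k=\lceil h(X)\rceil$ and $l=\lceil h(Z)\rceil$. These are nonnegative integers with mean $O(d)$, so $H(k,l)=O(\log d)$. Given $(k,l)$, the variables $X$ and $Z$ lie in sets of sizes at most $e^k$ and $e^l$. By (\ref{sparse}), the pair $(X,N)$ then takes at most $24d\,e^{\max\{k+l-d,k,l\}}$ values. Since $h(X,N)=h(k,l)+h(X,N|k,l)$, we obtain (\ref{triZ}). The same argument with $Y$, for each value of $V$, gives (\ref{triY}).

Now split the sample space according to the term that attains the maximum in (\ref{triY}). In each case below, the relation $\lesssim$ is restricted to the corresponding event.
\begin{itemize}
\item In the first case, $h(N|V,X)\lesssim h(Y|V)-d$. So $\zeta\lesssim[h(Y)-2d]+[h(Z|V)-h(Z)]\lesssim0$.
\item In the second case, $h(N|V,X)\lesssim0$. The first four terms of $\zeta$ equal $h(Y|Z)-h(Y|Z,V)+h(Z|Y,V)-h(Z|Y)$, which is $\lesssim h(Y|Z)\lesssim d$. So $\zeta\lesssim0$.
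\item In the third case, $h(Z|V)\le h(X,N|V)\lesssim h(Y|V)$. So $\zeta\lesssim h(Y)-h(Z)+h(N|X)-d$.
\end{itemize}
Split the third case again according to the maximum in (\ref{triZ}).
\begin{itemize}
\item If $h(N|X)\lesssim h(Z)-d$, then $\zeta\lesssim h(Y)-2d\lesssim0$.
\item If $h(N|X)\lesssim0$, then $\zeta\lesssim h(Y|Z)-d\lesssim0$.
\item If $h(X,N)\lesssim h(Z)$, then $h(Y)\le h(X,N)$ gives $\zeta\lesssim h(N|X)-d\lesssim0$.
\end{itemize}
Hence $\E\zeta=O(\log d)$, which is (\ref{oneletter}). \qed

\section{Conclusion}
\label{sec:conclusion}

We determined the strong converse exponent of the BCC with a randomness constraint, at all rates, for independent noises. The capacity region of \cite{wo} is the zero set of this exponent, and the strong converse holds for every channel.

Two questions remain open. For correlated noises we have shown that the formula can fail, but we have not found another single-letter formula to replace it. Also, the second-order theorem does not cover a common message, or boundary points that need prefixing or time sharing.

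\appendix

\subsection{Proofs of Corollaries \ref{cor:strong} and \ref{cor:wiretap}}
\label{app:cor}

\subsubsection{Corollary \ref{cor:strong}}
The quantities $\varepsilon_B,\varepsilon_E,\delta$ depend only on the marginal channels, and fixing the best value of $\Omega$ does not increase $\varepsilon_B$. So we may take $W=W^\times$ and $|{\cal B}|=1$. With $\nu=P_{Z^n}$ we get $T\ge1-\delta-\varepsilon_B-\varepsilon_E=\gamma$. Theorem \ref{thm:main} gives $E_T\le E$.

Hence some feasible choice has $h_0=h_1=0$ and $a,b\le E$. It satisfies $D_W(Q)\le E$ and $|R_i-r_i|\le E$ for $i=0,1,s$. By Lemma \ref{lem:perturb}, replacing $Q$ by $Q^\circ$ changes the right side of each of (\ref{c1})--(\ref{c5}) by at most $\kappa=C'(\sqrt E+E)$, where $C'$ depends only on the channel. Replace $R_d$ by $R_d+2\kappa$ and each $r_i$ by $[r_i-\kappa]^+$. Then (\ref{c1})--(\ref{c5}) hold for $Q^\circ$, except that (\ref{c3}) fails if $I(V;Y|U)<I(V;Z|U)$.

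In that case the new $r_s$ is zero, and we replace $U$ by $V$. Now (\ref{c3}) holds, and (\ref{c4}) follows from (\ref{c5}). The right sides of (\ref{c1}) and (\ref{c2}) become $\min[I(V;Y),I(V;Z)]$, which is no smaller than before. In either case we have found a point of ${\cal R}^*$ within distance $2\kappa+E$ in the maximum norm.

The last assertion follows because ${\cal R}^*$ is closed, is stable under lowering $R_0,R_s$ and raising $R_d$, and is achievable by \cite{wo}. \qed

\subsubsection{Corollary \ref{cor:wiretap}}
By (\ref{c3}), $a+b\ge D_W(Q)+[R_s-J_0(Q)]^+$. Equality holds for the feasible choice $r_0=r_1=h_0=0$, $r_s=R_s$, and $h_1=[R_s-J_0(Q)]^+$. The finite pairs $(D_W(Q),J_0(Q))$ form a compact set, which is the convex hull of the pairs with constant $U$. Write $[t]^+=\max_{0\le\lambda\le1}\lambda t$ and apply the minimax theorem. \qed

\subsection{Proof of Converse Part of Theorem \ref{thm:second}}
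\label{app:second-converse}

We may take $W=W^\times$ and $|{\cal B}|=1$. We first linearize $J_\mu$.

\begin{lemma}
\label{lem:linear}
Assume $({\rm U}_\mu)$. Let $Q_n$ be test distributions with $d_n^2=D_W(Q_n)\to0$ and $\liminf_n J_\mu(Q_n)\ge J_\mu^*$. Then the law of $X$ under $Q_n$ tends to $p^*$, and
\[
J_\mu(Q_n)\le J_\mu^*+\E_{Q_n}[\bar\imath_Y(X,Y)-(1+\mu)\bar\imath_Z(X,Z)]+o(d_n).
\]
\end{lemma}
\begin{IEEEproof}
We have
\[
J_\mu=H(Y|U)-H(Y|V)-(1+\mu)H(Z|U)+H(Z|V)+\mu H(Z|V,X).
\]
Lemma \ref{lem:perturb} and $J_\mu(Q_n^\circ)\le J^*_\mu$ imply $J_\mu(Q_n^\circ)\to J_\mu^*$. By the support lemma, the triples $(J_\mu(Q),\E\|Q_{X|U}-p^*\|_1,H(X|V))$ with $D_W(Q)=0$ form a compact set. So $({\rm U}_\mu)$ forces the last two coordinates to tend to zero along $Q_n^\circ$.

It follows that, in probability under $Q_n^\circ$, the differences $Q_n^\circ(Y|U)-(p^*W_Y)(Y)$ and $Q_n^\circ(Y|V)-W_Y(Y|X)$ tend to zero. The same is true for $Z$. Also $p^*(X)>0$ with probability tending to one. Therefore
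\begin{gather*}
\log Q_n^\circ(Y|V)-\log Q_n^\circ(Y|U)-\imath_Y(X,Y),\\
(1+\mu)\log Q_n^\circ(Z|U)-\log Q_n^\circ(Z|V)-\mu\log W_Z(Z|X)+(1+\mu)\imath_Z(X,Z)
\end{gather*}
tend to zero in probability. They have bounded fourth moments, because $t\log^4t$ is bounded on $[0,1]$. So they tend to zero in mean square. Lemma \ref{lem:perturb} and the Cauchy--Schwarz inequality now give
\[
J_\mu(Q_n)-J_\mu(Q_n^\circ)=\E^\circ[\xi_Y\imath_Y]-(1+\mu)\E^\circ[\xi_Z\imath_Z]+o(d_n).
\]
Finally, $\E^\circ[\xi_Y\imath_Y]=\E_{Q_n}\bar\imath_Y$, and similarly for $Z$.
\end{IEEEproof}

Suppose that, for infinitely many $n$, there are codes with error at most $\varepsilon$, leakage at most $\delta$, and
\[
\log|{\cal S}|-\mu\log|{\cal A}|\ge nJ_\mu^*+\sqrt n\,\Lambda .
\]
We show that $\Lambda\le\Lambda_\mu(\varepsilon,\delta)$. Since $J_\mu^*=R_s^*-\mu R_d^*$, this gives the upper bounds in parts 1) and 2).

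Let ${\cal D}_s$ be Bob's decoding region for $s$, and let ${\cal E}_s=\{z^n:P(z^n|s)\le nP(z^n)\}$. For $m=(s,a)$, put
\[
\varepsilon_m=W_Y^n({\cal D}_s^c|f(m)),\qquad \delta_m=W_Z^n({\cal E}_s^c|f(m)).
\]
Then $\E\varepsilon_M\le\varepsilon$ and $\E\delta_M\le\delta/(1-1/n)$. We claim that
\begin{equation}
\Pr\{\varepsilon_M\le\Phi(\alpha),\ \delta_M\le\Phi(\beta)\}\to0\quad\text{whenever }\sigma_Y\alpha+\sigma_Z'\beta<\Lambda.\label{claim}
\end{equation}

Suppose not, and pass to a subsequence on which this probability is bounded away from zero. Among the $m$ in this event, keep those whose codeword has the most frequent type $p_n$. They form a set ${\cal M}'$ of probability at least $n^{-O(1)}$.

For $m\in{\cal M}'$, choose sets ${\cal D}'_m\subset{\cal D}_s$ and ${\cal E}'_m\subset{\cal E}_s$ whose probabilities given $m$ are at least a positive constant. Under $\bar Q$, let $M$ be uniform on ${\cal M}'$, and condition the two outputs on these sets. Then $\Delta_Y+\Delta_Z=O(1)$ and $\bar Q(s,z^n)\le n^{O(1)}P(z^n)/|{\cal S}|$. In Lemma \ref{lem:single} we therefore have
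\[
h_0=h_1=0,\qquad nr_s\ge\log|{\cal S}|-O(\log n),\qquad nr_1=O(\log n).
\]
By (\ref{c3}) and (\ref{c4}), the resulting test distribution $Q_n$ satisfies
\[
nJ_\mu(Q_n)\ge nJ_\mu^*+\sqrt n\,\Lambda-O(\log n),\qquad D_W(Q_n)=O(1/n).
\]
Put $\Xi_Y=n^{-1/2}\sum_t\bar\imath_Y(X_t,Y_t)$, and define $\Xi_Z$ likewise. Lemma \ref{lem:linear} gives $p_n\to p^*$ and
\begin{equation}
\Lambda\le\E_{\bar Q}[\Xi_Y-(1+\mu)\Xi_Z]+o(1).\label{linear}
\end{equation}

We use this twice. First take ${\cal D}'_m={\cal D}_s$ and ${\cal E}'_m={\cal E}_s$, and conclude that $p_n\to p^*$. Hence, under the true channel and uniformly in $m\in{\cal M}'$, the variables $\Xi_Y$ and $\Xi_Z$ are asymptotically normal with variances $\sigma_Y^2$ and $\sigma_Z^2$. Then, for $\eta>0$, take
\[
{\cal D}'_m={\cal D}_s\cap\{\Xi_Y\le\sigma_Y(\alpha+\eta)\},\qquad
{\cal E}'_m={\cal E}_s\cap\{\Xi_Z\ge-\sigma_Z(\beta+\eta)\}.
\]
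Their probabilities are at least $\Phi(\alpha+\eta)-\Phi(\alpha)-o(1)$ and $\Phi(\beta+\eta)-\Phi(\beta)-o(1)$. Now (\ref{linear}) gives $\Lambda\le\sigma_Y(\alpha+\eta)+\sigma_Z'(\beta+\eta)$, which is false for small $\eta$. This proves (\ref{claim}).

The complement of $\Gamma(\Lambda)$ in $[0,1]^2$ is a countable union of relatively open rectangles $[0,\Phi(\alpha))\times[0,\Phi(\beta))$ with $\sigma_Y\alpha+\sigma_Z'\beta<\Lambda$. By (\ref{claim}), any weak limit of the laws of $(\varepsilon_M,\delta_M)$ is supported on $\Gamma(\Lambda)$. Its mean lies in $\operatorname{conv}\Gamma(\Lambda)$ and is at most $(\varepsilon,\delta)$ in each coordinate. This convex hull is stable under increasing the coordinates within $[0,1]^2$, so it contains $(\varepsilon,\delta)$. \qed

\subsection{Proof of the Remaining Parts of Theorem \ref{thm:second}}
\label{app:second-direct}

\subsubsection{Achievability}
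We mix constant composition wire-tap codes of the kind used in \cite{ysp}. Since $\sigma_Y>0$, the distribution $p^*$ is nondegenerate. A constant input is then not a maximizer, so $R_s^*\ge J_\mu^*>0$.

Let $\Lambda<\Lambda_\mu(\varepsilon,\delta)$. Then $(\varepsilon,\delta)$ is a convex combination of points of $\Gamma(\Lambda')$ for some $\Lambda'>\Lambda$. As $\varepsilon+\delta<1$, one of these points has both coordinates below $1$, and both can be strictly decreased within $\Gamma(\Lambda)$. The points $(1,0)$ and $(0,1)$ are limits of points of the curve $\sigma_Y\alpha+\sigma'_Z\beta=\Lambda$. So there are finitely many weights $w_i$ and pairs $(\alpha_i,\beta_i)$ with
\begin{equation}
\sigma_Y\alpha_i+\sigma_Z'\beta_i=\Lambda,\qquad\sum_iw_i\Phi(\alpha_i)<\varepsilon,\qquad\sum_iw_i\Phi(\beta_i)<\delta.\label{modes}
\end{equation}

For each $i$, choose an $n$-type $p_i=p^*+O(n^{-1/2})$ with the same support as $p^*$. Choose a power of two $N_i$ with
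\[
\log N_i=nI_Z(p_i)-\sqrt n\,\sigma_Z\beta_i+O(1).
\]
In part 1), put $\rho'=0$ and impose nothing more. In part 2), fix $\rho'<\rho$. The hypothesis says that $I_Z$ has a nonzero gradient at $p^*$ along its face of the simplex. So we can choose $p_i$ with $\log N_i=nR_d^*+\sqrt n\rho'+O(1)$. In both parts, let
\[
\log|{\cal S}|=nR_s^*+\sqrt n(\mu\rho'+\Lambda)+O(1).
\]
The function $I_Y-(1+\mu)I_Z$ is smooth and stationary at $p^*$ on this face, so its value at $p_i$ is $J_\mu^*+O(1/n)$. Together with (\ref{modes}), this yields
\[
\log(|{\cal S}|N_i)=nI_Y(p_i)+\sqrt n\,\sigma_Y\alpha_i+O(1).
\]

For each message, draw $N_i$ codewords independently and uniformly from the type class of $p_i$. Let $\jmath_Y=\log[W_Y^n(Y^n|X^n)/(p_iW_Y)^n(Y^n)]$, and define $\jmath_Z$ likewise. The output law of a random codeword is at most $(n+1)^{|{\cal X}|}(p_iW_Y)^n$. Hence threshold decoding has average error at most
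\[
\Pr\{\jmath_Y\le\log(|{\cal S}|N_i)+n^{1/4}\}+(n+1)^{|{\cal X}|}e^{-n^{1/4}}\to\Phi(\alpha_i).
\]
Consider the output law at Eve of $N$ random codewords. For every $t$, its expected total variation distance from its mean is at most
\[
\Pr\{\jmath_Z>t\}+\tfrac12\sqrt{e^t/N}.
\]
This is the standard resolvability bound \cite{hayashi}; it follows by truncating the channel at $\jmath_Z\le t$ and applying the Cauchy--Schwarz inequality. Take $t=\log N-n^{1/4}$. For the codewords of one message, $N=N_i$, and the bound tends to $\Phi(\beta_i)$. For the whole codebook, $N=|{\cal S}|N_i$, and it tends to zero because $R_s^*>0$. So the average leakage is at most $\Phi(\beta_i)+o(1)$.

Average over $i$ and over the codebooks. By Carath\'eodory's theorem, the resulting pair of error and leakage is a convex combination of the pairs of three fixed codes. Round the three weights to multiples of $1/n$. Alice picks one of the codes with these probabilities, and announces it to Bob in a header of length $\lceil n^{1/4}\rceil$. Even if Eve learns the choice, the leakage is the weighted average of the three leakages. By (\ref{modes}), both constraints hold for large $n$.

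This code needs $|{\cal A}|=n\max_iN_i$, which is within the budget. The header changes the first-order terms by $o(\sqrt n)$. Let $\Lambda\uparrow\Lambda_\mu(\varepsilon,\delta)$ and, in part 2), $\rho'\uparrow\rho$.

\subsubsection{The explicit value}
Let $\alpha_0=\Phi^{-1}(\varepsilon)$, $\beta_0=\Phi^{-1}(\delta)$, and $\Lambda'=\sigma_Y\alpha_0+\sigma_Z'\beta_0$. Clearly $\Lambda_\mu\ge\Lambda'$. Consider
\[
\psi(t)=u\,\Phi(\alpha_0+t/\sigma_Y)+v\,\Phi(\beta_0-t/\sigma_Z').
\]
Its derivative has the sign of $t(k_1+k_2t)$ for a constant $k_2$, where $k_1=-2(\alpha_0/\sigma_Y+\beta_0/\sigma'_Z)>0$. So $t=0$ is its only local minimum. Its limits at $\pm\infty$ are $u$ and $v$, and both exceed $\psi(0)=u\varepsilon+v\delta$. Thus $\psi\ge\psi(0)$ everywhere.

For $\Lambda>\Lambda'$, it follows that $u\varepsilon'+v\delta'>u\varepsilon+v\delta$ for every $(\varepsilon',\delta')\in\Gamma(\Lambda)$. Hence $(\varepsilon,\delta)\notin\operatorname{conv}\Gamma(\Lambda)$, and $\Lambda_\mu=\Lambda'$. Finally, $\Phi/\varphi$ is bounded on the negative half-line. So $u\varepsilon+v\delta$ stays bounded as $\varepsilon,\delta\to0$, while $u$ and $v$ tend to infinity. \qed

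\end{document}
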